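# Dimensions of the level sets of exponents of Diophantine approximation

Claude

*Autonomous unpublished manuscript*

**Abstract –** Laurent determined the quadruples of ordinary and uniform exponents of approximation which occur for points of the plane. For every such quadruple, we compute the Hausdorff dimension and the packing dimension of the set of points which realize it. The same is done for an arbitrary set of quadruples, which answers a question of Laurent. We obtain these results from a theorem on three exponents in $\mathbf R^n$, whose hypothesis is automatically satisfied when $n=2$.

## 1. Introduction and results.

Let $n\ge2$ and let $\Theta=(\theta_1,\dots,\theta_n)\in\mathbf R^n$. We always assume that $1,\theta_1,\dots,\theta_n$ are linearly independent over $\mathbf Q$. Consider the two inequalities
$$|x_0+x_1\theta_1+\dots+x_n\theta_n|\le H^{-\omega}\qquad\text{and}\qquad \max_{1\le i\le n}|x_0\theta_i-x_i|\le H^{-\omega},$$
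in a non-zero integer vector with $\max|x_i|\le H$. The suprema of the numbers $\omega$ for which they are solvable for arbitrarily large $H$ are denoted respectively by $\omega(\Theta)$ and $\omega({}^t\Theta)$. Requiring solvability for all large $H$ gives the uniform exponents $\hat\omega(\Theta)$ and $\hat\omega({}^t\Theta)$.

For $n=2$, Laurent [9] proved that the values of
$$\Omega(\Theta)=\big(\omega(\Theta),\omega({}^t\Theta),\hat\omega(\Theta),\hat\omega({}^t\Theta)\big)$$
are exactly the quadruples $(v,v',w,w')\in(0,+\infty]^4$ such that
$$w\ge2,\qquad w'=\frac{w-1}w,\qquad \frac{v(w-1)}{v+w}\le v'\le\frac{v-w+1}w.\tag{1}$$
The equality is Jarník's identity [8], and the conventions for infinite values are recalled after (2) below. In Section 7 of [9], Laurent raised the problem of computing the Hausdorff dimension of the set of points whose quadruple lies in a given part of this spectrum.

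The answer is known when a single exponent is prescribed. For the ordinary exponents, see Jarník [7] and Bovey & Dodson [1]. For the uniform exponents, the work of Cheung [3] and of Bugeaud, Cheung & Chevallier [2] was completed by Das, Fishman, Simmons & Urbański [4, 5], by means of their variational principle. Two further applications of that principle are close to our subject. Marnat [10] studied the joint level sets of the ordinary exponents, and asked for an extension to uniform exponents. Schleischitz [13] gave lower bounds, sharp in special cases, for the dimensions of the sets where equality holds in the transference inequalities of Bugeaud & Laurent. For $n=2$, this concerns the boundary of the spectrum (1).

Our first result covers the whole spectrum. We write $\dim_H$ and $\dim_P$ for the Hausdorff and packing dimensions.

**Theorem 1.** *Let $(v,v',w,w')$ satisfy (1), and let $E$ be the set of $\Theta\in\mathbf R^2$ with $\Omega(\Theta)=(v,v',w,w')$.*

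*(i) If $w>2$ and $v<+\infty$, then*
$$\dim_HE=\frac2{v'+1}-\frac\beta{v+1},\qquad \dim_PE=1+\max\Big\{\frac{1-\beta}{w+1},\ \frac{w(1-\beta)}{w+2v}\Big\},$$
*where*
$$\beta=\frac{(w-2)\,v'(v+1)}{v'(v+1)-(w-1)(v'+1)}.$$

*(ii) If $w>2$ and $v=+\infty$, then $\dim_HE=\frac2{v'+1}$ and $\dim_PE=\max\{1,\frac4{w+1}\}$.*

*(iii) If $w=2$, then $\dim_HE=\min\{\frac3{v'+1},1+\frac3{v+1}\}$ and $\dim_PE=2$.*

*For any non-empty set $S$ of quadruples satisfying (1), either dimension of $\Omega^{-1}(S)$ is the supremum over $S$ of the corresponding value above.*

The packing dimension is always positive, so the theorem contains the existence statement of [9]. Here are metric versions of two consequences of that statement.

**Corollary 1.** *Let $1/2<w'<1$ and $v'\ge w'^2/(1-w')$. Put $r=w'/(1-w')$. The set of $\Theta\in\mathbf R^2$ with $\omega({}^t\Theta)=v'$ and $\hat\omega({}^t\Theta)=w'$ has Hausdorff dimension*
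$$\frac1{v'+1}\Big(2-\frac{(r-1)\,v'(r-v')}{r(2v'-r)}\Big)\quad\text{if } v'<r,\qquad\qquad\frac2{v'+1}\quad\text{if }v'\ge r.$$

**Corollary 2.** *Let $2<w<+\infty$. The set of $\Theta\in\mathbf R^2$ for which $\hat\omega(\Theta)=w$ and $\omega(\Theta)$ takes its least possible value $w(w-1)$ has Hausdorff dimension $(w+1)/(w^2-w+1)$ and packing dimension $(w+1)/(2w-1)$.*

To obtain Corollary 1, note that $w=r+1$ and that the Hausdorff dimension increases with $v$. The largest value of $v$ allowed by (1) is $v'w/(r-v')$ if $v'<r$, and $+\infty$ otherwise. In Corollary 2, the relations (1) force $v'=(w-1)^2/w$, whence $\beta=w-1$.

Since $w'$ is determined by $w$, Theorem 1 is a statement on three exponents. In this form it extends to any dimension. Call a triple $(v,v',w)\in(0,+\infty]^3$ *admissible* if
$$w\ge n\qquad\text{and}\qquad\frac{v(w-n+1)}{(n-1)v+w}\le v'\le\frac{v-w+1}w.\tag{2}$$
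For $w<v=+\infty$, the last condition means $v'\ge(w-n+1)/(n-1)$. For $w=+\infty$, it means $v=v'=+\infty$. Given a set $S$ of triples, let $E(S)$ be the set of $\Theta\in\mathbf R^n$ with $(\omega(\Theta),\omega({}^t\Theta),\hat\omega(\Theta))\in S$.

For a finite admissible triple with $w>n$, put
$$R=\frac{v'(v+1)}{(v'+1)(w-n+1)},\qquad U=\frac{v-1}{w-1},$$
$$\beta_0=\frac{(w-n)v}{v-w},\qquad\beta_1=\frac{(n-1)(w-n)R}{R-1},\qquad\beta_2=\frac{R\big((w-2)U+w-4\big)}{RU-1}.$$
Set $\beta=\min(\beta_0,\beta_1)$ if $n\ne3$, and $\beta=\min(\beta_0,\beta_1,\beta_2)$ if $n=3$.

**Theorem 2.** *Let $n\ge2$, let $(v,v',w)$ be admissible, and let $E=E(\{(v,v',w)\})$.*

*(i) If $w>n$ and $v<+\infty$, then*
$$\dim_HE=\frac n{v'+1}-\frac\beta{v+1},\qquad\dim_PE=n-1+\max\Big\{\frac{1-\beta}{w+1},\ \frac{w(1-\beta)}{w+nv}\Big\}.$$

*(ii) If $w>n$ and $v=+\infty$, then $\dim_HE=\frac n{v'+1}$ and $\dim_PE=\max\{n-1,\ n-2+\frac{n+2}{w+1}\}$.*

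*(iii) If $w=n$, then $\dim_HE=\min\{\frac{n+1}{v'+1},\ n-1+\frac{n+1}{v+1}\}$ and $\dim_PE=n$.*

*For any non-empty set $S$ of admissible triples, either dimension of $E(S)$ is the supremum over $S$ of the corresponding value above.*

When $n=2$, condition (2) reduces to (1), and $\beta_1\le\beta_0$ because $R\ge v/w$. Thus Theorem 1 is a special case of Theorem 2. When $n=3$, all three terms are needed. Indeed, with $v'=(v-w+1)/w$, the pairs $(v,w)=(8,4)$, $(3.11,\,3.01)$ and $(3.07,\,3.02)$ make $\beta_0$, $\beta_1$ and $\beta_2$ respectively the smallest.

The packing dimension in (iii) is due to Marnat [10]. That preprint also states a Hausdorff dimension formula, which for $n=2$ reads $2/(v+1)+2/(v'+1)$. This agrees with (iii) on the boundary of Khintchine's range, but inside the range it is only a lower bound. The upper bound argument in [10] replaces the lower limit of a sum by the sum of the lower limits. In our Section 7, these lower limits are reached at different times.

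The proof relies on the variational principle, recalled in Section 2, which turns the question into an optimization problem for piecewise linear maps. We construct the optimal maps in Section 4. For $n=2$, their periodic pattern reflects the configurations of points and lines used in [9] and [2]. Their optimality is proved in Sections 5 and 6. The use of a potential function for this purpose comes from [5]. The main new point is the potential of Lemma 4, which takes the three constraints into account at once.

For $n\ge3$, Theorem 2 does not cover the whole spectrum. The right-hand inequality in (2) holds for every $\Theta$, by a result of Schmidt & Summerer [14] (see also [6]). The left-hand one holds whenever $w=n$ or $v'\ge(w-n+1)/(n-1)$, but it can fail otherwise. We do not treat the triples for which it fails, nor do we prescribe $\hat\omega({}^t\Theta)$ when $n\ge3$.

## 2. Reduction to a problem on systems.

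Put $N=n+1$. A *system* is a continuous piecewise linear map $P=(P_1,\dots,P_N):[0,+\infty)\to\mathbf R^N$ such that
$$P_1(q)\le\dots\le P_N(q),\qquad P_1(q)+\dots+P_N(q)=q,\qquad\lim_{q\to+\infty}P_1(q)=+\infty,$$
and which has the following two properties.

**(S1)** On each linear piece, some consecutive components coincide and increase, and the others are constant. We denote by $a=a(q)$ the least index of a rising component, and we call $P_a(q)$ the *front*.

**(S2)** The front has no upward jump.

Property (S2) says exactly that $P_1+\dots+P_j$ is convex on any interval where $P_j<P_{j+1}$. Hence the substitution $q=Nt/n$, $P_i=f_i+t/n$ identifies systems with those $1\times n$ templates $f$ of [4, 5] for which $P_1$ is unbounded, the constant $\sum f_i$ being normalized to $0$. They are also the generalized systems of Roy [12].

The *exponents* $(v,v',w)$ of $P$ are defined by
$$\liminf\frac{P_1(q)}q=\frac1{v+1},\qquad\limsup\frac{P_N(q)}q=\frac{v'}{v'+1},\qquad\limsup\frac{P_1(q)}q=\frac1{w+1}.\tag{3}$$
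The *cost* of $P$ is the function
$$L(q)=\int_0^q(a(t)-1)\,dt.$$

Given $\Theta$, consider the logarithms of the successive minima of the body defined by $|x_0+\sum x_i\theta_i|\le e^{-q}$ and $\max_{i\ge1}|x_i|\le1$. They remain within bounded distance of a system [14, 11], whose exponents are $\omega(\Theta),\omega({}^t\Theta),\hat\omega(\Theta)$ [12, Proposition 3.1]. The unboundedness of $P_1$ is equivalent to the linear independence of $1,\theta_1,\dots,\theta_n$.

The variational principle ([5, Section 4], see also [4, Section 2]) applies to any Borel family of templates closed under bounded perturbations. It states that the associated set of points has Hausdorff (resp. packing) dimension equal to the supremum over the family of the lower (resp. upper) average of the local contraction rate. In our setting this rate is $N-a$. Thus, for any Borel set $S$ of triples with $E(S)\neq\emptyset$,
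$$\dim_HE(S)=n-\inf_P\,\limsup_{q\to+\infty}\frac{L(q)}q,\qquad\dim_PE(S)=n-\inf_P\,\liminf_{q\to+\infty}\frac{L(q)}q,\tag{4}$$
where $P$ ranges over the systems with exponents in $S$.

By (4), the last assertion of Theorem 2 follows from (i)–(iii) when $S$ is Borel. An arbitrary $S$ is contained in the Borel set of admissible triples where the relevant formula is at most its supremum over $S$. So the assertion follows in general. Part (i) amounts to the next statement, which we prove in Sections 3–6.

**Proposition.** *Let $(v,v',w)$ be a finite admissible triple with $w>n$. Put $\gamma=v'/(v'+1)$ and $g=v/w$. Among the systems with these exponents, the least values of $\limsup L(q)/q$ and of $\liminf L(q)/q$ are respectively*
$$n\gamma+\frac\beta{v+1}\qquad\text{and}\qquad1+\min\Big\{\frac{\beta-1}{w+1},\ \frac{\beta-1}{ng+1}\Big\}.$$

We estimate the cost level by level. Let $m_q(y)$ be the number of indices $i$ with $P_i(q)>y$.

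**Lemma 1.** *For any system and any $t<q$, we have*
$$q-t=\int_{\mathbf R}(m_q-m_t)\,dy\qquad\text{and}\qquad L(q)-L(t)\ge\int_{\mathbf R}(m_q-m_t)(N-m_q)\,dy.\tag{5}$$
*If the front starts from the level $x$ at time $t$, and if $m_q(y)>m_t(y)$ for some $y>x$, then $m_q>m_t$ on $[x,y]$.*

*Proof.* Exactly $m_q(y)-m_t(y)$ components cross the level $y$ between $t$ and $q$, which gives the equality. When one of them does so, the $N-m_q(y)$ components which are still $\le y$ at time $q$ have smaller indices than the rising ones. Thus $a-1\ge N-m_q(y)$. The inequality follows on writing $L(q)-L(t)=\sum_i\int(a-1)\,dP_i$. Finally, by (S2), the front cannot get above $y$ without rising through every level of $[x,y]$. ∎

## 3. Inequalities between the parameters.

Fix a triple as in the Proposition, and set
$$\epsilon=w-n,\qquad\rho=1+\epsilon,\qquad h=1+\frac\epsilon{n-1},\qquad d=v-w,\qquad z=\frac{v-\rho R}{n-1}.$$
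Then $\rho R=\gamma(v+1)$ and $w=(n-1)h+1=n-1+\rho$. The left-hand inequality in (2) is equivalent to $R\ge g$, and also to $z\le g$. The right-hand one is equivalent to $\rho R\le d+1$, and also to $z\ge h$. Hence
$$1<h\le z\le g\le R,\qquad\rho R\le d+1,\qquad h\le\rho.\tag{6}$$

We have $\beta_0=\epsilon g/(g-1)$ and $\beta_1=(n-1)\epsilon R/(R-1)$. When $n=3$, the number $\beta_2$ is the mean of $\beta_1$ and $\rho$ with the positive weights $R-1$ and $R(U-1)$. Thus $\beta>\epsilon$ in all cases. Put
$$b=\beta-\epsilon,\qquad\beta^*=\frac\beta R+(n-1)\epsilon,\qquad\tau=\frac{\max(0,\,b-n+2)}{w-n+2}.$$
From $\beta\le\beta_0$ and $g\ge h$, we get
$$0<b\le\frac\beta g\le\frac{\epsilon w}d\le n-1.\tag{7}$$
In particular $\beta\le w-1$, $0\le\tau\le1$ and $\tau w\le b$. When $n=3$, the inequality $\beta\le\beta_2$ may be written
$$\beta+(\beta-\rho)(U-1)\le\beta^*,\tag{8}$$
with equality if $\beta=\beta_2$.

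**Lemma 2.** *We have $\beta^*\ge\max(\beta,\beta\rho/g)$. Moreover, there is a linear form $V(u,y)=\alpha u+\kappa y$ with*
$$\alpha\ge0,\quad\kappa\ge0,\quad\frac\alpha\rho+\frac\kappa{n-1}\le1,\quad V(1,h)=\beta,\quad V(1,\rho)\le\beta^*,\tag{9}$$
*such that, for $u>0$ and $hu\le y\le\rho u$,*
$$V(u,y)\ge\beta\max(u,\,y/g),\tag{10}$$
*and, when $n\ge3$,*
$$V(u,y)\ge by+\tau\big((d+1)u-\rho y\big).\tag{11}$$

*Proof.* The inequality $\beta^*\ge\beta$ is equivalent to $\beta\le\beta_1$. By (6) and $\beta\le\beta_0$,
$$\beta\Big(\frac\rho g-\frac1R\Big)\le\frac{\epsilon v}d\,\rho\Big(\frac wv-\frac1{d+1}\Big)=(n-1)\epsilon\,\frac{\rho h}{d+1}\le(n-1)\epsilon.$$
This means that $\beta^*\ge\beta\rho/g$.

If $n=2$, then $h=\rho\ge\beta$, and we take $V=\beta u$. Let $n\ge3$, so that $h<\rho$. Define $V$ by $V(1,h)=\beta$ and $V(1,\rho)=\beta'$, where $\beta'=\min(\beta\rho/h,\beta^*)$. Since $\beta\le\beta'\le\beta\rho/h$, both coefficients of $V$ are non-negative. Since $\beta'\ge\beta\rho/g\ge b\rho$, we have
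$$\epsilon\Big(\frac\alpha\rho+\frac\kappa{n-1}\Big)=\beta-\frac{\beta'}\rho\le\epsilon.$$
This proves (9).

It suffices to check (10) and (11) at the points $(1,h)$ and $(1,\rho)$. For (10), this follows from $h\le g$ and the above lower bounds for $\beta'$. For (11), we have first
$$bh+\tau(d+1-\rho h)=bh+\tau w(g-h)\le bg\le\beta.$$
Multiplying by $\rho/h\ge1$, we see that $b\rho+\tau(d+1-\rho^2)\le\beta\rho/h$. It remains to prove that
$$b\rho+\tau(d+1-\rho^2)\le\beta^*.$$
This is clear if $\tau=0$, so assume $b>n-2$. If $n\ge4$, then (7) gives $d<\epsilon w/(n-2)\le\epsilon(2+\epsilon)=\rho^2-1$, and the inequality follows. If $n=3$, then $\tau=(\beta-\rho)/(w-1)$ and $d+1-\rho^2=(w-1)(U-\rho)$. As $b\rho=\beta+(\beta-\rho)\epsilon$, the required inequality is (8). ∎

**Lemma 3.** *If $\beta=\beta_1$, then $\beta^*=\beta$ and $\rho\le g$. If $n=3$ and $\beta=\beta_2<\min(\beta_0,\beta_1)$, then $\rho<U\le R$.*

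*Proof.* The first assertion follows from the definition of $\beta_1$ and from $\beta^*\ge\beta\rho/g$.

In the second case, $\beta>\rho$ since $\beta_2$ is a mean of $\beta_1$ and $\rho$. Also $\beta/g>b$ since $\beta<\beta_0$. Equality holds in (8), so that
$$\beta+(\beta-\rho)(U-1)=\beta^*>b\rho=\beta+(\beta-\rho)\epsilon.$$
Hence $U>\rho$, which gives $d>\epsilon(w-1)>2\epsilon$. Suppose that $R<U$. Using $\beta\le\epsilon v/d$, we find
$$2\epsilon=\beta^*-\frac\beta R<\beta\Big(1-\frac1U\Big)+(\beta-\rho)(U-1)\le\frac{\epsilon v}{v-1}+\frac{\epsilon w-d}{w-1}\le2\epsilon+\frac{2\epsilon-d}{w-1}.$$
This contradicts $d>2\epsilon$. ∎

## 4. The basic construction.

Let $p$ and $p'$ be non-decreasing $N$-tuples with $p_i\le p_i'$ for all $i$. The *filling* from $p$ to $p'$ is the path
$$P_i=\min\big(\max(p_i,\phi),\,p_i'\big),\qquad(1\le i\le N),$$
where $\phi$ increases, parametrized by the sum of the coordinates. In all cases below, the non-degenerate intervals $[p_i,p_i']$ have a connected union, so the front $\phi$ is continuous. Along a filling, $a-1$ is the number of the $p_i'$ below $\phi$. Thus $L$ is convex, and equality holds in (5) between the two ends. The function $P_N$ is convex too, since the set of rising components can only shrink once it contains $P_N$.

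For $h\le y\le\rho$, define the *rest position*
$$s(y)=(1,1,c,\dots,c,y),\qquad(n-2)c+y=w-1.$$
The entry $c\in[1,h]$ is absent when $n=2$. A *step of ratio* $r>1$ consists of two fillings. The first goes from $s(y)$ to a *summit* $p$ with $p_1=1$ and $\sum p_i=v+1$. The second goes from $p$ to the point $(\max(p_i,r))_i$, which must be of the form $r\,s(y')$. Along the second filling, $L$ and $P_N$ are constant.

Rescaled steps can be put end to end, since the front then jumps only at the summits, and downwards. We begin with a filling from the origin to the first rest position. At a rescaled rest position $x\,s(y)$, we write $L=(w+k)x$. We denote by $k'$ the value of $k$ after the next step. Three kinds of steps will be used.

**Step I** starts from any $s(y)$ and has ratio $g$. Here $y'=\max(h,y/g)$, and the summit is $g\,s(y')$ with its first coordinate replaced by $1$. The front is continuous because $h\le g$. The first filling lasts for a time $d$. We have $a\le2$ below the level $g$, and $a=3$ above it. The time spent above it is at most $\sum_i(p_i-g)^+=\epsilon g$. The cost is therefore at most $d+\epsilon g$, so that
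$$k'\le k/g+\epsilon.$$
If $y\le g$, the path goes through $(1,g,\dots,g)$, and at this point
$$\frac Lq\le\frac{ng+k}{ng+1}.\tag{12}$$

**Step II** starts from $s(h)$, or from $s(\rho)$ provided that $\rho\le R$. It has ratio $R$, and $y'=\rho$. Its summit is $(1,z,\dots,z,\rho R)$, with one exception. If we start from $s(\rho)$ and $z<\rho$, which forces $n\ge3$, the summit is
$$(1,z',\dots,z',\rho,\rho R),\qquad(n-2)z'+\rho=(n-1)z.$$
In that case $1\le z'<\rho$ by (6). The integrand in the cost formula (5) is equal to $n$ on $(y,\rho R)$. On $(1,y)$, it is equal to $1$ if $y=h$, and to $n-1$ if $y=\rho$. The cost is $n\rho R-w$ in both cases, so that
$$k'=k/R+(n-1)\epsilon.$$

**Step III** is used only when $n=3$ and $\rho<U\le R$. It starts from $s(\rho)$, has summit $(1,1,hU,hU)$ and ratio $U$, and $y'=h$. Since $a=3$ along the first filling, the cost is $2d$, so that
$$k'=\big(k+\rho(U-1)\big)/U.$$

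Consider an infinite succession of these steps in which Step II occurs infinitely often. The ratio $P_1/q$ moves monotonically between its value $1/(w+1)$ at the rest positions and its value $1/(v+1)$ at the summits. Between consecutive summits, $P_N$ and $L$ are convex. So the upper limits of $P_N/q$ and of $L/q$ can be computed along the summits. At the summit of a step of ratio $r\le R$, we have
$$\frac{P_N}q=\frac{ry'}{v+1}\le\gamma\qquad\text{and}\qquad\frac Lq=\frac{(w+k')r}{v+1},\tag{13}$$
with equality on the left for Step II. The system therefore has exponents $(v,v',w)$.

We now choose the succession of steps.

* If $\beta=\beta_0$, each Step II is followed by a run of Steps I which is long enough to return to $s(h)$. We let the lengths of these runs tend to infinity. The fixed point of $k\mapsto k/g+\epsilon$ is $\beta_0$.
* If $\beta=\beta_1$, we repeat Step II from $s(\rho)$, as Lemma 3 allows. The fixed point of its recurrence is $\beta_1$.
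* Otherwise $n=3$ and $\beta=\beta_2$. We alternate Steps II and III, as Lemma 3 allows. The fixed point of the composed recurrence, starting from $s(h)$, is $\beta_2$.

All these recurrences are increasing contractions. In each case, Step II therefore starts with $k\le\beta+o(1)$ and ends with $k\le\beta^*+o(1)$. Since $\beta\le\beta^*$, the latter bound holds at all rest positions. Then (13) gives
$$\limsup\frac{L(q)}q\le\frac{(w+\beta^*)R}{v+1}=n\gamma+\frac\beta{v+1}.$$

At the starting points of the Steps II, we have $L/q\le(w+\beta)/(w+1)+o(1)$. These points are rest positions $s(y)$ with $y\le g$, by (6) and Lemma 3. Insert an additional Step I at a very sparse sequence of them. By contraction, we still have $k\le\beta+o(1)$ at the points of insertion. In view of (12), the modified system satisfies
$$\liminf\frac{L(q)}q\le\min\Big\{\frac{w+\beta}{w+1},\ \frac{ng+\beta}{ng+1}\Big\}.$$
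This proves one half of the Proposition.

## 5. A monotone quantity.

In this section, $w>n$ is a real number and $P$ is any system such that
$$(w+1)P_1(q)\le q\tag{14}$$
for all large $q$. Only large values of $q$ are considered. We shall sometimes assume in addition that
$$q\le(v+1)P_1(q)\qquad\text{and}\qquad P_N(q)\le\gamma q,\tag{15}$$
where $(v,v',w)$ is a finite admissible triple. Put
$$A_q(y)=\sum_{i=1}^N(P_i(q)-y)^+=\int_y^\infty m_q.$$
Define $u(q)$ and $K(q)$ by
$$A_q\big(u(q)\big)=\epsilon\,u(q),\qquad K(q)=L(q)-w\,u(q).$$
Thus $u(q)$ is the highest level to which one could raise the lowest components without violating (14). The function $u$ is non-decreasing. Since $A_q(P_1)=q-NP_1\ge\epsilon P_1$, we have $P_1\le u<P_N\le\rho u$.

A *plateau* is a maximal interval of positive length on which $P_1$ is constant. Plateaus are bounded. There are infinitely many of them, because $P_1$ has slope at least $1/N>1/(w+1)$ elsewhere. Between two plateaus we have $a=1$, and the front is $P_1\le u<P_N$. Hence *$L$, $u$ and $P_N$ are constant between plateaus*.

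Let $[t,T]$ be a plateau, and let $x$ be the value of $P_1$ on it. By (S2), the front starts from $x$ at time $t$, so that $P_2(t)=x$. Again by (S2), the component $P_1$ rises alone after time $T$ until it meets $P_2$, so that $P_2(T)\le u(T)$. At most $n-1$ components therefore exceed $u$ at either end of the plateau, whence
$$hu\le P_N\le\rho u\qquad\text{at the times }t\text{ and }T.\tag{16}$$
The inequality $P_2(T)\le u(T)$ may also be written $wP_2(T)\le T-x$. Under (15), it implies that $P_2\le gx$ on the plateau. Finally, the formula $q=Nx+A_q(x)$ gives
$$q=x+w\,u(q)-\int_x^{u(q)}(n-m_q)\,dy,\qquad(t\le q\le T),\tag{17}$$
where the integrand is non-negative.

**Lemma 4.** *Assume (14). Then $K-\epsilon u$ is at least as large at the end of a plateau as at its beginning. If (15) also holds, the same is true of $K-V(u,P_N)$.*

*Proof.* Write $m,u_0,y_0,V_0$ for the values of $m_q,u,P_N,V(u,P_N)$ at time $t$, and $m',u_1,y_1,V_1$ for their values at time $T$. Put $\Delta K=K(T)-K(t)$. Above the level $x$, we have $m\le m'\le n$. By (5) and (17),
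$$L(T)-L(t)\ge T-t+\int_x^\infty(m'-m)(n-m'),\qquad T-t\ge w(u_1-u_0)-\int_{u_0}^{u_1}(n-m').$$
It follows that
$$\Delta K\ge\int_{u_0}^{u_1}(m'-m-1)(n-m')+\int_{u_1}^\infty(m'-m)(n-m').\tag{18}$$
If $u_1>u_0$, then $A_T(u_1)>A_t(u_1)$, so Lemma 1 shows that $m'>m$ on $[x,u_1]$. Both integrands in (18) are thus non-negative. Moreover $m'\le n-1$ above $u_1$, whence
$$\Delta K\ge\int_{u_1}^\infty(m'-m)=\epsilon(u_1-u_0)+\int_{u_0}^{u_1}m.\tag{19}$$
This proves the first assertion. We now assume (15) and prove that $\Delta K\ge V_1-V_0$. By (16), the bounds (10) and (11) apply to $V_0$.

*First case: $u_1\le y_0$.* Then $m\ge1$ on $(u_0,u_1)$, and (19) gives $\Delta K\ge\rho(u_1-u_0)$. On $(y_0,y_1)$ we have $m=0$ and $1\le m'\le n-1$, so (18) gives $\Delta K\ge(n-1)(y_1-y_0)$. By (9),
$$V_1-V_0\le\Big(\frac\alpha\rho+\frac\kappa{n-1}\Big)\Delta K\le\Delta K.$$

In the remaining cases $u_1>y_0$. Since $m=0$ above $y_0$, we deduce from (18) that
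$$\Delta K\ge I+(n-1)(y_1-u_1),\qquad\text{where}\quad I=\int_{y_0}^{u_1}(m'-1)(n-m')\ge0.\tag{20}$$

*Second case: $u_1>y_0$ and $P_n(T)\le u_1$.* Only $P_N(T)$ exceeds $u_1$, so $y_1=\rho u_1$. By (15), we have $y_1\le\gamma(v+1)x\le\rho Ru_0$. Thus $u_1\le Ru_0$, and
$$V_1\le\beta^*u_1\le\beta u_0+(n-1)\epsilon u_1\le V_0+\Delta K.$$

*Third case: $y_0<u_1<P_n(T)$.* As $P_2(T)\le u_1$, we have $n\ge3$. Since $\kappa\le n-1$ and $y_1\ge hu_1$,
$$V_1=\beta u_1+\kappa(y_1-hu_1)\le bu_1+(n-1)(y_1-u_1).$$
By (20), it suffices to show that
$$V_0+I\ge bu_1.\tag{21}$$
We have $m'\ge2$ on $(y_0,u_1)$, so that $I\ge J$, where $J=\int_{y_0}^{u_1}(n-m')\ge0$.

Suppose first that $P_2(T)\ge y_0$. Then $m'=n$ on $(x,y_0)$, and (17) and (15) give
$$J=x+wu_1-T\ge w(u_1-gu_0).$$
Using (7), we obtain $I\ge(b/w)J\ge bu_1-\beta u_0$. Now (21) follows from (10).

Suppose next that $P_2(T)<y_0$. Then $2\le m'\le n-1$ on $(y_0,u_1)$, whence
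$$I\ge(n-2)(u_1-y_0).$$
On the other hand, $m'>m$ on $(x,y_0)$. So (5), (14) and (15) give $y_0-x+A_T(y_0)\le T-t\le dx$. Hence $A_T(y_0)\le(d+1)u_0-y_0$, and
$$I\ge J=n(u_1-y_0)-A_T(y_0)+\epsilon u_1\ge w(u_1-y_0)-\big((d+1)u_0-\rho y_0\big).$$
Combining these two lower bounds with the weights $1-\tau$ and $\tau$, we find
$$I\ge b(u_1-y_0)-\tau\big((d+1)u_0-\rho y_0\big).$$
Now (21) follows from (11). ∎

## 6. Upper bounds.

We now bound the cost from below, and hence the dimensions from above. Let $P$ satisfy (14), and keep the notations $t,T,x,u_0,y_0$ for a plateau.

Suppose that $q\in[t,T]$ and $P_N(q)>y_0$. By Lemma 1, we have $m_t<m_q\le n$ on $(x,P_N(q))$. On this interval, therefore, $(m_q-m_t)(N-m_q)\ge n-m_t$. Integrating from $u_0$ to $P_N(q)$, we get $L(q)-L(t)\ge nP_N(q)-wu_0$, that is
$$L(q)\ge nP_N(q)+K(t).\tag{22}$$
The upper limit of $P_N(q)/q$ is approached along such times $q$, because this ratio decreases wherever $P_N$ is constant.

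Next, $a\ge2$ on the plateau, and $t\le x+wu_0$ by (17). Thus
$$L(q)-q\ge L(t)-t\ge K(t)-x,\qquad(t\le q\le T).\tag{23}$$
Since $L/q$ decreases between plateaus, its lower limit is approached on the plateaus.

Assume now (15). By Lemma 4 and (10), there is a constant $C$ such that
$$K(t)\ge\beta\max(x,\,y_0/g)-C\tag{24}$$
at the beginning of every plateau. As $x\ge q/(v+1)$, it follows from (22) that
$$\limsup\frac{L(q)}q\ge n\limsup\frac{P_N(q)}q+\frac\beta{v+1}.\tag{25}$$

We claim also that
$$\liminf\frac{L(q)}q\ge1+\min\Big\{\frac{\beta-1}{w+1},\ \frac{\beta-1}{ng+1}\Big\}.\tag{26}$$
If $\beta\le1$, this follows from (23), (24) and $x\le q/(w+1)$. Let $\beta>1$, put $\eta=\max(gx,y_0)$, and let $q\in[t,T]$. Above the level $\eta$, we have $m_t=0$ and $m_q\le n-1$. So (5) gives $L(q)-L(t)\ge q-t+A_q(\eta)$. Together with (23) and (24), this yields
$$L(q)-q\ge(\beta-1)\frac\eta g+A_q(\eta)-C.$$
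On the other hand,
$$q\le x+n\eta+A_q(\eta)\le(ng+1)\frac\eta g+A_q(\eta).$$
Since $\beta-1\le ng+1$ by (7), we obtain (26).

Finally, let $P$ be a system with exponents $(v,v',w)$ as in the Proposition. A slight decrease of $w$ makes both bounds for $v'$ in (2) strict. We may then increase $v$ and $v'$ slightly and keep an admissible triple. By (3), the system satisfies (14) and (15) for this new triple. Apply (25) and (26), and let the new triple tend to $(v,v',w)$. Since $\beta$ is a continuous function of the triple, this completes the proof of the Proposition.

## 7. Infinite exponents and the case $w=n$.

We first prove part (ii) of Theorem 2. Let $P$ satisfy (14). The first assertion of Lemma 4 gives $K(t)\ge\epsilon x-C$ at the beginning of every plateau. By (22) and (23),
$$\limsup\frac Lq\ge n\limsup\frac{P_N}q,\qquad\liminf\frac Lq\ge\min\Big\{1,\ \frac{w+\epsilon}{w+1}\Big\}.\tag{27}$$
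Apply this with the parameter in (14) increasing to the uniform exponent of $P$. In view of (4), we obtain the upper bounds in (ii), including the case $w=+\infty$.

For the converse, suppose first that $w$ is finite. Choose finite admissible triples $(v_j,v_j',w)$ tending to $(+\infty,v',w)$, with $g_j=v_j/w\ge\rho$. The rest positions depend only on $w$. For $j=1,2,\dots$, perform Step I and then Step II with the $j$-th triple. As in Section 4, the resulting system has exponents $(+\infty,v',w)$. The number $k$ remains bounded, and $k\le\epsilon+o(1)$ after each Step I.

Since $(w+\epsilon)g_j\le n\rho R_j$, formula (13) shows that $L/q\le n\gamma_j+o(1)$ at both summits of stage $j$. We also have $L/q\le(w+\epsilon)/(w+1)+o(1)$ at the end of each Step I, and $\liminf L/q\le1$ by (12). Both inequalities (27) are therefore equalities for this system.

When $w=+\infty$, put $x_2=1$ and $x_{j+1}=j^2x_j$. For $j\ge2$, use the fillings
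$$(x_j,\dots,x_j,jx_j)\ \to\ (x_j,x_{j+1},\dots,x_{j+1},(j+1)x_{j+1})\ \to\ (x_{j+1},\dots,x_{j+1},(j+1)x_{j+1}).$$
The three exponents of this system are infinite. The first filling has $a=2$ until it reaches $(x_j,x_{j+1},\dots,x_{j+1})$. At that point $L\le q+O(jx_j)=q+o(q)$. Thus $\dim_PE\ge n-1$, and (ii) is proved.

It remains to prove (iii). For any system, (5) gives $L(q)\ge\int m_q(N-m_q)\,dy-C$. On the interval $(P_1(q),P_N(q))$, the integrand is at least $\max(m_q,N-m_q)$. Hence
$$L(q)\ge\max\big(q-NP_1(q),\ NP_N(q)-q\big)-C.\tag{28}$$
By (3) and (4), this gives the upper bound for $\dim_HE$, which also follows from [7] and [1].

Conversely, let $(v,v',n)$ be finite and admissible. Starting from a point $x(1,\dots,1)$ of the diagonal, perform the filling to one of the two summits
$$x\Big(1,\frac vn,\dots,\frac vn\Big)\qquad\text{or}\qquad x(1,\dots,1,nv').$$
Then return to the diagonal by raising the lowest components, which costs nothing. At the first summit $P_1/q=1/(v+1)$, and at the second $P_N/q=v'/(v'+1)$. The two inequalities (2) say exactly that $P_N/q\le v'/(v'+1)$ at the first summit and that $P_1/q\ge1/(v+1)$ at the second. The cost of the first excursion is the value of $q-NP_1$ at its summit. The cost of the second is the value of $NP_N-q$ at its summit.

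Alternate the two excursions. Between them, follow the diagonal for so long that the accumulated cost becomes $o(x)$. The resulting system has exponents $(v,v',n)$, and it satisfies
$$\liminf\frac Lq=0,\qquad\limsup\frac Lq=\max\Big\{1-\frac N{v+1},\ n-\frac N{v'+1}\Big\}.$$
When $v=+\infty$, we obtain the same conclusion by building the successive excursions from finite admissible triples tending to $(+\infty,v',n)$. Together with (4) and (28), this proves (iii), and Theorem 2 follows.

## References

[1] J. D. Bovey and M. M. Dodson, *The Hausdorff dimension of systems of linear forms*, Acta Arith. 45 (1986), 337–358.

[2] Y. Bugeaud, Y. Cheung and N. Chevallier, *Hausdorff dimension and uniform exponents in dimension two*, Math. Proc. Cambridge Philos. Soc. 167 (2019), 249–284.

[3] Y. Cheung, *Hausdorff dimension of the set of singular pairs*, Ann. of Math. 173 (2011), 127–167.

[4] T. Das, L. Fishman, D. Simmons and M. Urbański, *A variational principle in the parametric geometry of numbers, with applications to metric Diophantine approximation*, C. R. Math. Acad. Sci. Paris 355 (2017), 835–846.

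[5] T. Das, L. Fishman, D. Simmons and M. Urbański, *A variational principle in the parametric geometry of numbers*, Adv. Math. 437 (2024), Paper No. 109435.

[6] O. N. German and N. G. Moshchevitin, *On transference principle and Nesterenko's linear independence criterion*, arXiv:2103.12113.

[7] V. Jarník, *Über die simultanen diophantischen Approximationen*, Math. Z. 33 (1931), 505–543.

[8] V. Jarník, *Zum Khintchineschen "Übertragungssatz"*, Trav. Inst. Math. Tbilissi 3 (1938), 193–212.

[9] M. Laurent, *Exponents of Diophantine approximation in dimension two*, Canad. J. Math. 61 (2009), 165–189.

[10] A. Marnat, *Hausdorff and packing dimension of Diophantine sets*, arXiv:1904.08416.

[11] D. Roy, *On Schmidt and Summerer parametric geometry of numbers*, Ann. of Math. 182 (2015), 739–786.

[12] D. Roy, *Spectrum of the exponents of best rational approximation*, Math. Z. 283 (2016), 143–155.

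[13] J. Schleischitz, *Optimality of two inequalities for exponents of Diophantine approximation*, arXiv:2102.03154.

[14] W. M. Schmidt and L. Summerer, *Diophantine approximation and parametric geometry of numbers*, Monatsh. Math. 169 (2013), 51–104.
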